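# Free subarrangements of the classical Weyl arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all free subarrangements of the Weyl arrangements of types $B$, $C$ and $D$, that is, all free signed graphs. The minimal obstructions are truncations of sums of points and lines, whirls, and three sporadic matroids. Every free signed graph is built from explicit blocks by two gluing operations. It follows that freeness is equivalent to inductive freeness, that it can be decided in polynomial time, and that Terao's conjecture holds for all signed-graphic lattices. No computer calculation is used.

## 1. Introduction

Which subarrangements of a Weyl arrangement are free? In type $A$, Stanley showed that they correspond to the chordal graphs [ER, Theorem 3.3]. Every classical Weyl arrangement lies in one of type $B$, whose subarrangements correspond to signed graphs. Here the answer was known only in special cases.

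- Edelman and Reiner [ER] treated the arrangements between $A_{n-1}$ and $B_n$. Bailey [B] treated three further families, and Zaslavsky [Z2] classified the supersolvable signed graphs.
- Ideals of the root poset are free [ABCHT]. Slofstra [S] proved, with computer assistance, that a coconvex set of roots is free if and only if its localizations of rank at most $4$ are free.
- Torielli and Tsujie [TT], extending [STT], treated the signed graphs that contain every coordinate hyperplane.
- Liang and Wang [LW] treated regular matroids. Liang, Wang and Zhou [LWZ] proved that signed graphs with a nice partition are free.

We solve the problem for arbitrary signed graphs. In particular we solve it for type $D$, where no coordinate hyperplane is present.

### Signed graphs

A *signed graph* $G$ on a finite set $V$ is a set of hyperplanes of $\mathbb R^V$ of the form $x_u=\pm x_v$ with $u\ne v$ (positive and negative *edges*) or $x_u=0$ (a *loop* at $u$). A pair $uv$ is *single* or *double* if it carries one or two edges. Words such as adjacent, connected and clique refer to the underlying simple graph. We write $G[A]$ for the induced signed graph on $A$. *Switching* means changing the signs of coordinates.

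The *cover* $\hat G$ is a simple graph on $\hat V=\{v,\bar v:v\in V\}$. Put $x_{\bar v}=-x_v$, and join $p\sim q$ when $x_p=x_q$ is a hyperplane of $G$. Thus $v\sim\bar v$ exactly when $v$ is looped. We call $v,\bar v$ the *lifts* of $v$, and write $\hat A$ for the set of lifts of vertices of $A$.

A vertex $u$ is *simplicial* if its neighbours in $\hat G$ other than $\bar u$ form a clique and, when $u$ is looped, all its neighbours are looped.

A set $Z\subseteq V$, possibly empty, is *full* if $G[Z]$ has all possible loops and edges. It is a *full separator* if moreover $G-Z$ has at least two components.

### Blocks

A *core* is a signed graph $R$ on $Z\sqcup K$, with $K\neq\emptyset$, such that:

- $Z$ is full, $K$ has no loops, and every pair between $Z$ and $K$ is double;
- all positive edges on $K$ are present, and the negative edges on $K$ form a threshold graph $T$.

Suppose $v\in K$ is dominating in $T$, that is, adjacent in $T$ to every other vertex. Put $P=\hat Z\cup(K-v)$. Then $\Gamma_0=\hat R[P\cup\{v,\bar v\}]$ is a complete graph minus the edge $v\bar v$. Let $\Gamma$ be any chordal graph containing $\Gamma_0$ as an induced subgraph. To *attach the handle* $\Gamma$, add $X=V(\Gamma)\setminus V(\Gamma_0)$ as new unlooped vertices, and add the hyperplane $x_p=x_q$ for every edge $pq$ of $\Gamma$ meeting $X$.

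A *block* is, up to switching, a core with at most one handle.

For example, take $Z=\{z\}$ and $K=\{v\}$, and let $\Gamma$ be the join of the edge $z\bar z$ with a path from $v$ to $\bar v$. This gives the arrangement
$$z,\qquad z\pm x_i\ (1\le i\le N),\qquad x_1-x_2,\ \dots,\ x_{N-1}-x_N,\ x_N+x_1,$$
which also occurs in DiPasquale [DP]. It is free with exponents $(1,3,\dots,3)$, although it has an induced cycle of length $N$.

The *constructible* signed graphs form the smallest class that contains the graph without vertices and all blocks, and is closed under two operations:

1. adding a simplicial vertex;
2. taking the union of two signed graphs whose common vertex set is full in both.

### Obstructions

An *obstruction* is one of the following matroids.

- $T_{a,j}$, for $a+2j\ge4$: the truncation to rank $a+2j-1$ of the direct sum of $a$ points and $j$ three-point lines. In particular $T_{a,0}$ is a circuit.
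- The *whirl* of rank $r\ge3$. It consists of a basis $s_1,\dots,s_r$ (the *spokes*) and independent forms $t_1,\dots,t_r$ (the *rim*), where $t_i$ is a third point on the line through $s_i$ and $s_{i+1}$, indices mod $r$.
- The three matroids in this table.

| | forms | characteristic polynomial |
|---|---|---|
| $O_7$ | $b,\ c,\ b-c,\ a\pm b,\ a\pm c$ | $(t-1)(t^2-6t+10)$ |
| $O_9$ | $a-b,\ b-c,\ a+c,\ d\pm a,\ d\pm b,\ d\pm c$ | $(t-1)(t-2)(t^2-6t+10)$ |
| $O_{12}$ | $a,\ b,\ c,\ d,\ a\pm b,\ c\pm d,\ a-c,\ a-d,\ b-d,\ b+c$ | $(t-1)(t-3)(t^2-8t+17)$ |

The last one was found in [TT]. Call $G$ *admissible* if none of its localizations is an obstruction.

### Results

**Theorem A.** *For any signed graph $G$ the following are equivalent.*

1. *$G$ is free.*
2. *$G$ is inductively free.*
3. *The characteristic polynomial of every localization of $G$ has only integer roots.*
4. *$G$ is admissible.*
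5. *$G$ is constructible.*

The exponents can be read off from a construction by Lemmas 3.1–3.4. The main step is the following analogue of Dirac's theorem on chordal graphs.

**Theorem B.** *An admissible signed graph with at least one vertex has a simplicial vertex, has a full separator, or is a block.*

**Corollary C.**

(a) *An arrangement over any field whose intersection lattice is that of a signed graph $G$ is free if and only if $G$ is. Thus Terao's conjecture holds for all signed-graphic lattices.*

(b) *Freeness of a signed graph can be decided in polynomial time.*

(c) *A subarrangement of any finite real reflection arrangement is free if and only if no localization is a $T_{a,j}$ or a whirl and all localizations of rank at most $8$ are free. In types $A,B,C,D$, one may replace $8$ by $4$.*

In the classical types, (c) is the form that Slofstra's criterion takes for arbitrary sets of roots. We do not classify the free subarrangements in the exceptional types, which is a finite problem.

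## 2. Standard facts

Unions of exponents are multiset unions. Matroid terminology follows [Ox].

**(F1)** Localizations of a free arrangement are free. The exponents of a free arrangement are the roots of its characteristic polynomial [OT, 4.37, 4.137].

**(F2)** Suppose $\mathcal A\setminus H$ and the restriction $\mathcal A^H$ are free, with $\exp(\mathcal A\setminus H)=\exp\mathcal A^H\cup\{d-1\}$. Then $\mathcal A$ is free, with exponents $\exp\mathcal A^H\cup\{d\}$. Conversely, these hypotheses hold whenever $\mathcal A$ and $\mathcal A\setminus H$ are both free [OT, 4.46–4.51]. The *inductively free* arrangements are those obtained from empty ones by this rule.

**(F3)** In a chordal graph, minimal vertex separators are cliques. A chordal graph that is not complete has two nonadjacent simplicial vertices. Hence a chordal graph has a simplicial vertex outside any clique that is not its whole vertex set [D].

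**(F4)** Each of the following characterizes threshold graphs [CH].

- Every nonempty induced subgraph has an isolated or a dominating vertex.
- There are no disjoint edges $ab,cd$ such that $ac,bd$ are both non-edges.
- When the vertices are numbered by non-increasing degree, the graph is *shifted*: if $ij$ is an edge with $i<j$, then so is $i'j'$ whenever $i'\le i$, $j'\le j$ and $i'<j'$.

**(F5)** The matroid of a signed graph is the same over all fields of characteristic other than $2$ [Z1]. It is therefore ternary, and has no $U_{2,5}$ or $U_{3,5}$ minor.

We also need some elementary terminology.

A *hole* is an induced cycle of length at least $3$, consisting of single pairs, with an odd number of negative edges. Loops are disregarded in this definition.

A set $A\subseteq V$ is *balanced* if it contains no double pair and no hole. Then every cycle in $A$ has an even number of negative edges, since a shortest counterexample would be a hole. If $A$ is also connected, then $\hat G[\hat A]$ without the edges $p\bar p$ consists of two copies $X,\bar X$ of $A$, its *lifts*. We write $N(X)$ for the set of neighbours of $X$ outside $\hat A$.

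A set $A$ is *anchored* if $\hat G[\hat A]$ is connected. Equivalently, $A$ is connected and contains a loop, a double pair or a hole. The forms of $G[A]$ then span all $x_a$ with $a\in A$.

A set $X\subseteq\hat V$ is *one-sided* if it contains no pair $p,\bar p$.

## 3. Constructible signed graphs are free

**Lemma 3.1.** *If $u$ is simplicial and lies on $d$ hyperplanes, and $G-u$ is free, then $G$ is free with exponents $\exp(G-u)\cup\{d\}$.*

*Proof.* Add the hyperplanes at $u$ one at a time. Each restriction is $G-u$, so (F2) applies. ∎

The next operation is a case of the modular join; compare [Ts].

**Lemma 3.2.** *Let $G$ be the union of free signed graphs $G_1,G_2$ whose common vertex set $Z$ is full in both. Then $G$ is free, and*
$$\exp G\cup\{1,3,\dots,2|Z|-1\}=\exp G_1\cup\exp G_2 .$$

*Proof.* Extend all modules of logarithmic derivations to the polynomial ring on $V$. An element of $D(G)$ is a pair in $D(G_1)\oplus D(G_2)$ whose coefficients of $\partial_z$ agree for all $z\in Z$. So $D(G)$ is the kernel of the difference map
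$$D(G_1)\oplus D(G_2)\to D(G[Z]).$$
The target is free with basis $\sum_{z\in Z}x_z^{2i-1}\partial_z$, for $1\le i\le|Z|$. The same sums taken over all vertices of $G_1$ lie in $D(G_1)$. Hence the map is a split surjection of graded modules. ∎

The freeness of cores is due to Edelman and Reiner [ER, Theorem 4.6]. We give a proof because we need the exponents.

**Lemma 3.3.** *Let $R$ be a core with $|Z|=k$. Number $K$ as $1,\dots,n$ so that $T$ is shifted. Let $\mu_l$ be the number of $T$-neighbours of $l$ smaller than $l$, and put $e_l=2k+l-2+\mu_l$. Then $R$ is free, with exponents*
$$\{1,3,\dots,2k-1\}\cup\{2k+n-1\}\cup\{e_2,\dots,e_n\}.$$

*Proof.* Induct on the number of edges of $T$. If there are none, add the vertices of $K$ to $Z$ by Lemma 3.1.

Otherwise let $j$ be largest with $\mu_j>0$, put $i=\mu_j$, and let $H$ be $x_i=-x_j$. Then $R\setminus H$ is a core, and its list differs only in that $e_j$ is lowered by one.

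The restriction $R^H$ is the core with looped set $Z+i$ and threshold graph $T-\{i,j\}$; if $n=2$ it is full. In $R^H$, the number $2k+n-1$ is unchanged, a vertex $l<i$ receives the number $e_{l+1}$, and a vertex $l>i$ with $l\ne j$ keeps the number $e_l$. The number of the first vertex is $2k+1$, which is the additional exponent of $Z+i$. So $\exp R^H$ is the stated list without $e_j$, and (F2) applies. ∎

For a chordal graph $\Gamma$, let $\exp\Gamma$ denote the exponents of its graphic arrangement.

**Lemma 3.4.** *A core $R$ with handle $\Gamma$ is a free signed graph $B$, and*
$$\exp B\cup\exp\Gamma_0=\exp R\cup\exp\Gamma .$$
*Moreover, every block has a simplicial vertex, or has an edge with an unlooped end whose deletion leaves a block.*

*Proof.* Induct on $|X|$, and then on the number of edges of $\Gamma$. For a core, both claims follow from Lemma 3.3 and its proof. If a vertex of $X$ is simplicial in $\Gamma$, it is simplicial in $B$, and Lemma 3.1 applies.

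Suppose that $X\neq\emptyset$ contains no simplicial vertex of $\Gamma$. By (F3), $v$ and $\bar v$ are simplicial in $\Gamma$, and $\Gamma-\bar v$ has a simplicial vertex $q\in X$. Since $q$ is not simplicial in $\Gamma$, we have $q\sim\bar v$. Hence $q$ is adjacent to all of $P$.

*Case $q\not\sim v$.* Let $H$ correspond to the edge $e=q\bar v$. The graphs $\Gamma-e$ and $\Gamma/e\cong\Gamma-\bar v$ are chordal. Attaching them to $R$ gives $B\setminus H$ and $B^H$. If $d$ is the degree of $\bar v$ in $\Gamma$, then
$$\exp(\Gamma-e)=\exp(\Gamma/e)\cup\{d-1\},\qquad \exp\Gamma=\exp(\Gamma/e)\cup\{d\}.$$
Induction and (F2) finish this case.

*Case $q\sim v$.* Move $q$ from $X$ to $K$, as the last vertex, adjacent in $T$ only to $v$. This presents $B$ with a smaller $X$. Put $p=|P|=2k+n-1$. In both $\exp R$ and $\exp\Gamma_0=\{0,1,\dots,p-1,p,p\}$, the move replaces one $p$ by $p+1,p+1$. Induction applies. ∎

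These four lemmas show that constructible signed graphs are free.

## 4. Local consequences of admissibility

In Sections 4–6, $G$ is admissible. Each $G[A]$ is a localization, so it is admissible too.

If $X$ is one-sided, the edges of $\hat G[X]$ form the localization at the subspace on which all $x_p$, $p\in X$, are equal. A chordless cycle of length at least $4$ would give a circuit $T_{a,0}$. Therefore:

**(Ch)** *Every one-sided induced subgraph of $\hat G$ is chordal. In particular, within a one-sided set, a vertex adjacent to both ends of an induced path is adjacent to the whole path.*

To recognize $T_{a,j}$, note that a vector configuration is truncated by dividing by a vector of its span that lies in the span of no proper flat.

**Lemma 4.1.**

(a) *There is no unlooped vertex $v$ with disjoint, mutually nonadjacent sets $A,B\not\ni v$ such that $A+v$ and $B+v$ are anchored.*

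(b) *Two disjoint anchored sets joined by a path with unlooped interior are adjacent.*

*Proof.* (a) Take $A$ and $B$ minimal. Both are nonempty. Suppose a flat $F$ of $G[A+v]$ has $x_v$ in its span. Then the component of $v$ in the signed graph $F$ is anchored. By minimality it is $A+v$, so $F$ spans everything. Thus $x_v$ lies in the span of no proper flat.

If $G[A+v]$ had a circuit with at least four elements, or a four-point line, then adding the loop $x_v$ would create a $U_{3,5}$ or $U_{2,5}$ minor. This is excluded by (F5). Two intersecting three-point lines would contain a four-element circuit. So $G[A+v]$ is a direct sum of points and three-point lines.

The same holds for $B$. Now $G[A\cup B\cup\{v\}]$ is the quotient of $G[A+v]\oplus G[B+v]$ by $(x_v,-x_v)$. It is therefore some $T_{a,j}$ of rank at least $3$.

(b) Otherwise apply (a) at an interior vertex of a shortest such path. ∎

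**Lemma 4.2.** *No vertex of a hole is looped.*

*Proof.* Let the hole have length $N$. If all its vertices are looped, it is a whirl whose spokes are the loops. If exactly one is looped, it is the circuit $T_{N+1,0}$.

In the remaining case, a maximal run of unlooped vertices lies between distinct looped vertices $a,b$. These are adjacent by Lemma 4.1(b), so the hole consists of the run and $a,b$. After switching, its forms are the line $\{x_a,x_b,x_a+x_b\}$ and $N-1$ edges with sum $x_a-x_b$. This is $T_{N-1,1}$. ∎

**Lemma 4.3.** *Let $A$ be connected and balanced, with lift $X$.*

(a) *If $A$ has no loops, the looped vertices of $N(X)$ form a clique in $\hat G$.*

(b) *Suppose $N(X)$ is a clique, and either $A$ has no loops or every vertex of $G$ is looped. Then $A$ contains a simplicial vertex.*

*Proof.* (a) Otherwise choose a shortest path $p,u_1,\dots,u_k,q$ with all $u_i\in X$ and with $p,q$ distinct, looped and nonadjacent. Then $q\ne\bar p$, and Lemma 4.1(b) gives $\bar p\sim q$.

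If neither $\bar p$ nor $\bar q$ has a neighbour $u_i$, the path projects to a hole with loops. So assume by symmetry that $\bar p$ has one. Its first such neighbour is $u_1$, since otherwise we again get a hole through $p$. By (Ch), $\bar p$ is adjacent to every $u_i$.

If $\bar q$ also has a neighbour $u_i$, minimality gives $k=1$, and the three vertices induce $O_7$. If not, the vertices induce a whirl with spokes
$$x_p,\ \ x_p+x_{u_1},\ \dots,\ x_p+x_{u_k},\ \ x_p+x_q .$$
Its rim consists of the path and the loop at $q$.

(b) By (Ch), a chordless cycle of length at least $4$ in $\hat G[X\cup N(X)]$ contains a pair $z,\bar z\in N(X)$. Since $N(X)$ is a clique, $z$ is looped and the rest of the cycle lies in $X$. This gives a hole through $z$, contrary to Lemma 4.2. So the graph is chordal, and (F3) gives a simplicial vertex in $X$. ∎

A *ring* is a hole, or a double pair with both ends unlooped. If $C$ is a ring with $N\ge2$ vertices, then $\hat C$ induces a $2N$-cycle $(c_i)_{i\in\mathbb Z/2N}$ with $c_{i+N}=\bar c_i$. We write $[c_i,c_j]$ for the arc $c_i,c_{i+1},\dots,c_j$. An arc with $N$ edges is a *half circle*.

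For $X\subseteq\hat V\setminus\hat C$, let $I(X)$ be the subgraph of $\hat C$ induced by the neighbours of $X$.

**Lemma 4.4.** *Let $C$ be a ring, and let $X\subseteq\hat V\setminus\hat C$ be connected and one-sided.*

(a) *$I(X)$ is empty, an arc with at most $N$ edges, or all of $\hat C$.*

(b) *Every edge of $I(X)$ lies in $I(p)$ for some $p\in X$.*

(c) *If no double pair joins the image of $X$ to $C$, then $I(X)\ne\hat C$.*

(d) *Let $p\notin\hat C$ with $I(p)\neq\emptyset$. If $p$ is looped, then $I(p)=\hat C$. If $p$ is unlooped and $N\ge3$, then $I(p)\ne\hat C$.*

*Proof.* (a) Let $c_i,c_j$ be successive vertices of $I(X)$. If $2\le j-i<N$, then $[c_i,c_j]$ and a shortest path through $X$ violate (Ch). The only other case to exclude is $I(X)=\{c_i,\bar c_i\}$, which contradicts Lemma 4.1(a) at $c_i$.

(b) By (Ch), a shortest path through $X$ between the ends of the edge has just one interior vertex.

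(c) Each $I(p)$ has fewer than $N$ edges. Build $X$ one vertex at a time, keeping it connected. By (a) and (b), each step gives at most $N+(N-1)$ edges.

(d) Let $p$ be looped, and suppose $I(p)=[c_0,c_k]$ with $0\le k\le N$.

- If $k=0$, Lemma 4.1(a) is violated at $c_0$.
- If $k=1$, then $G[C+p]$ is $T_{N,1}$. Its line is the triangle $p,c_0,c_1$, and the other edges of $C$ sum to $2x_p-(x_p-x_{c_0})-(x_p-x_{c_1})$.
- If $2\le k<N$, then $p,c_k,\dots,c_N$ give a hole with a loop.
- If $k=N$, then $G[C+p]$ is a whirl with spokes $x_p-x_{c_i}$, $0\le i\le N$.

Now let $p$ be unlooped with $I(p)=\hat C$. For $N=3$ we get $O_9$. For $N\ge4$, the vertices $c_0,c_2$ violate Lemma 4.1(a) at $p$. ∎

An *unlooped component* is a component of the graph induced on the unlooped vertices.

**Lemma 4.5.** *Let $C,C'$ be disjoint rings in the same unlooped component.*

(a) *Some double pair joins $C$ to $C'$.*

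(b) *If there is exactly one such pair $vv'$, with $v\in C$, then some edge joins $C-v$ to $C'-v'$.*

*Proof.* Write $\hat C'=(d_j)_{j\in\mathbb Z/2M}$. In each part we assume the contrary and show that, for suitable labellings,
$$I(d_j)=[c_{i_j},c_{i_{j+1}}]\quad(0\le j<M),\qquad i_0\le i_1\le\dots\le i_M=i_0+N.\tag{$*$}$$
Then $G[C\cup C']$ is a triangulated annulus, and is a whirl. Its spokes are the $N+M$ forms $x_{d_j}-x_{c_i}$ given by $(*)$, in lexicographic order. Its rim consists of the edges of $C$ and $C'$, which are independent.

(b) Take $c_0=v$ and $d_0=v'$. By Lemma 4.4(a), applied to each ring, we can orient the cycles so that $I(d_0)=[c_0,c_N]$ and the neighbours of $c_N$ on $\hat C'$ form $[d_0,d_M]$. Then $I(d_j)=\{c_N\}$ for $0<j<M$, which is $(*)$.

(a) By Lemma 4.1, at least two vertices of $C'$ have neighbours in $C$. So successive indices $j<j'$ with nonempty $I(d_j),I(d_{j'})$ satisfy $j'-j<M$. By Lemma 4.4, $I(\{d_j,\dots,d_{j'}\})$ is an arc, and it is the union of the graphs $I(d_j)$ and $I(d_{j'})$. These therefore share a vertex, and (Ch) forces $j'=j+1$. Thus every $I(d_j)$ is a nonempty arc with fewer than $N$ edges, and consecutive ones meet.

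Put $X_j=\{d_j,\dots,d_{j+M-1}\}$, and take $e_j\in I(d_{j-1})\cap I(d_j)$. The arc $I(X_j)$ contains $e_j$ and $\bar e_j$. So $I(X_j)$ and $I(X_{j+M})$ are the two half circles with these ends. This has three consequences.

1. Every edge of $\hat C$ lies in exactly one $I(d_j)$. Indeed, any two vertices of $\hat C'$ are separated by some partition $X_j\sqcup X_{j+M}$.
2. The vertex $e_j$ is an end of both $I(d_{j-1})$ and $I(d_j)$.
3. If $I(d_j)$ has an edge, then $e_j\ne e_{j+1}$. Indeed, the half circles $I(X_j)$ and $I(X_{j+1})$ then share between $1$ and $N-1$ edges, so they have different ends.

Hence the arcs $I(d_j)$ concatenate to a closed walk that uses each edge of $\hat C$ once. This gives $(*)$. ∎

## 5. Proof of Theorem B when some vertex is unlooped

Let $W$ be an unlooped component, and let $Z$ be the set of its neighbours outside $W$. All of these are looped. If $W$ is balanced, Lemma 4.3 gives a simplicial vertex. So assume that $W$ contains a ring. The next two lemmas locate the core.

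**Lemma 5.1.** *If $W$ contains no double pair, then $W-v$ is balanced for some vertex $v$ of a hole in $W$.*

*Proof.* Fix a hole $C\subseteq W$. By Lemma 4.5(a), every component of $W\setminus C$ is balanced. For each lift $X$ of such a component, $I(X)$ is an arc with at most $N$ edges.

Suppose some $c_i$ is interior to none of these arcs. Then the same holds for $\bar c_i$, so each arc lies in one of the two half circles with ends $c_i,\bar c_i$. Hence no component of $\hat W\setminus\{c_i,\bar c_i\}$ contains a pair $p,\bar p$. We take $v$ to be the image of $c_i$.

Suppose instead that every $c_i$ is interior to some $I(X)$. This $X$ is unique. Indeed, $I(X)$ and $I(\bar X)$ have disjoint interiors, and for $X'\ne X,\bar X$, shortest paths from $c_{i-1}$ to $c_{i+1}$ through $X$ and $X'$ would violate (Ch).

So the nonempty interiors partition $\hat C$ into cyclically ordered intervals $J_k$, $k\in\mathbb Z/2m$. Here $J_k$ is the interior of $I(X_k)$, and $X_{k+m}=\bar X_k$. Since $|J_k|<N$, we have $m\ge2$.

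Let $P_k\subseteq X_k$ be the interior of a shortest path through $X_k$ from the last vertex of $J_{k-1}$ to the first vertex of $J_{k+1}$. Choose these so that $P_{k+m}=\bar P_k$. Then
$$P_0J_1P_2J_3\cdots J_{2m-1}\qquad\text{and}\qquad J_0P_1J_2P_3\cdots P_{2m-1}$$
are disjoint chordless cycles of length at least $4$.

If $m$ is odd, they are one-sided, contradicting (Ch). If $m$ is even, each is invariant under $p\mapsto\bar p$. They then project to two disjoint holes in $W$, contradicting Lemma 4.5(a). ∎

**Lemma 5.2.** *Suppose $W$ contains a double pair, and let $K$ be the set of ends of all double pairs inside $W$. These pairs form a threshold graph on $K$, and $W\setminus K$ is balanced.*

*Proof.* Suppose $ab,cd$ are disjoint double pairs in $W$, and neither $ac$ nor $bd$ is double. By Lemma 4.5(a) we may assume that $ad$ is double. Then $b$ and $c$ are adjacent, either because $bc$ is double or by Lemma 4.5(b). Choose lifts with $b\sim c$, $a\not\sim c$ and $d\not\sim b$. The cycle $a,b,c,d$ violates (Ch). So the graph is threshold by (F4).

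A hole in $W\setminus K$, together with any double pair in $K$, would contradict Lemma 4.5(a). ∎

In the situation of Lemma 5.1, put $K=\{v\}$. In both situations:

- $W\setminus K$ is balanced, and every vertex of $K$ lies on a ring in $W$;
- the double pairs inside $W$ form a threshold graph $T$ on $K$;
- $T$ has a dominating vertex $w$, because it is a single vertex or has no isolated vertex.

By Lemma 4.1(a) at $w$, the set $K$ is a clique.

By Lemmas 4.1(b) and 4.4(d), every $z\in Z$ forms a double pair with every vertex of every ring in $W$. In particular, all pairs between $Z$ and $K$ are double. Lemma 4.3(a) with $A=\{w\}$ now shows that $Z$ is full.

Assume that $G$ has no simplicial vertex and no full separator. Then $V=W\cup Z$. We show that $G$ is a block.

**The case $W=K$.** A hole in $K$ would be a triangle avoiding $w$, contrary to Lemma 4.4(d). We claim that every subset $K'\subseteq K$ lifts to a one-sided clique. If $u$ is dominating in $T[K']$, add either lift of $u$ to a clique lifting $K'-u$. If $u$ is isolated in $T[K']$, take $u$ and its neighbours in $\hat K'$. These form a clique because $K$ contains no hole.

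After switching, all positive edges on $K$ are therefore present, and $G$ is a core.

**The case $W\neq K$.** Let $X$ be a lift of a component of $W\setminus K$.

*Step 1: distinct $p,q\in N(X)$ with $q\ne\bar p$ are adjacent.* Otherwise they lie over a single pair in $K-w$. Take a shortest path from $p$ to $q$ through $X$. By (Ch), both $w$ and $\bar w$ are adjacent to the whole path. This gives a double pair between $w$ and $W\setminus K$, a contradiction.

By Lemma 4.3(b), $N(X)$ is not a clique. So it contains $v$ and $\bar v$ for some $v\in K$. Let $v=c_0,c_1,\dots,c_N=\bar v$ be any induced path with interior in $X$. It projects to a hole $C$.

*Step 2: $v$ is dominating in $T$.* Suppose $uv$ is single, with $u\in K$. Then $w\ne u,v$, and $vw$ is the only double pair between the rings $C$ and $\{u,w\}$. By Lemma 4.5(b), a lift $p$ of $u$ is adjacent to some $c_i$ with $0<i<N$.

By Lemma 4.4(a) and (d), a lift $w'$ of $w$ has $I(w')=[c_N,c_{2N}]$. So $I(\{p,w'\})$ properly contains a half circle, and must be all of $\hat C$. But by Lemma 4.4(b) it has at most $N+(N-1)$ edges.

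*Step 3: description of $N(X)$.* By Step 2 and Lemma 4.4(a) and (d), every $u\in K-v$ has a lift $p_u$ with $I(p_u)=[c_0,c_N]$. Thus $p_u\in N(X)$. Lemma 4.4(c), applied to the ring $\{u,v\}$, shows that $\bar p_u\notin N(X)$. Hence
$$N(X)=P\cup\{v,\bar v\},\qquad P=\hat Z\cup\{p_u:u\in K-v\}.$$
In particular $P$ does not depend on the chosen path. Every vertex of $P$ is adjacent to all other vertices of $N(X)$. It is also adjacent to all vertices of every induced path from $v$ to $\bar v$ through $X$.

*Step 4: $W\setminus K$ is connected.* A second component would give a vertex $v'$ and a hole $C'$, with no edge between $C-v$ and $C'-v'$. If $v=v'$, this contradicts Lemma 4.1(a). If $v\ne v'$, it contradicts Lemma 4.5(b).

*Step 5: $\Gamma=\hat G[X\cup N(X)]$ is chordal.* By (Ch), a chordless cycle of length at least $4$ contains $z,\bar z$ for some $z\in Z$, or contains $v,\bar v$. In the first case its other vertices lie in $X$, giving a hole through $z$.

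In the second case it consists of two induced paths from $v$ to $\bar v$. The interior of each is a single vertex of $P$ or lies in $X$. By Step 3, a vertex of $P$ would give a chord. Two paths through $X$ contradict Lemma 4.1(a) at $v$.

Switch so that $v$, the $p_u$ and the vertices of $X$ are unbarred. Then $G$ is the core on $Z\sqcup K$ with handle $\Gamma$. ∎

## 6. Proof of Theorem B when every vertex is looped

Freeness in this case was characterized in [TT]. We give a direct proof of the structural statement that we need.

There are no holes, by Lemma 4.2. So an induced cycle of length at least $4$ in $G$ would lift to a cycle violating (Ch). Thus the underlying graph is chordal.

**Cliques.** The double pairs in any clique $S$ form a threshold graph. To see this, let $ab,cd$ be disjoint double pairs in $S$, with $ac,bd$ single. If $ad$ or $bc$ is double, we get the chordless $4$-cycle of Lemma 5.2. Otherwise choose lifts with $c\sim a\sim d\sim b$. If $b\sim c$, the cycle $a,\bar b,\bar d,c$ violates (Ch). If $b\sim\bar c$, we get $O_{12}$.

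Suppose $S$ is not full, and let $R$ be the set of dominating vertices of this threshold graph. Then $|S\setminus R|\ge2$. By (F4), some $t\in S\setminus R$ forms single pairs with all other vertices of $S\setminus R$. Since there are no holes, $t$ is simplicial in $G[S]$. In a full set every vertex is simplicial. So we are done if $V$ is a clique.

**Sides.** Assume now that $V$ is not a clique and that $G$ has no full separator. Call $A,A'$ *opposite sides* if they are distinct components of $G-S$ for some $S$, and every vertex of $S$ has neighbours in both. Opposite sides exist. The set $S$ is a clique by (F3), and it is not full. Fix $R$ and $t$ for $S$ as above.

Call a side $A$ *bad* if some one-sided path with interior in $\hat A$ joins two nonadjacent vertices of $\hat S$.

*Claim: opposite sides are not both bad.*

First, a bad side has such a path starting at $t$. Suppose the ends $p,q$ of the given path differ from $t,\bar t$. Join the image of its interior to $t$ by a shortest path in $A+t$, and lift this path. One lift of $t$ is then joined to both $p$ and $q$ by one-sided paths through $\hat A$. Since $t$ is simplicial in $G[S]$, this lift is nonadjacent to $p$ or to $q$. Apply the bar involution if necessary.

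If $A$ and $A'$ are both bad, take shortest such paths from $t$, ending at $q$ and $q'$. Both ends are adjacent to $\bar t$ and not to $t$. Hence $q'\ne\bar q$, and $q,q'$ are equal or adjacent. We obtain a one-sided cycle on which $t$ has only two neighbours. These lie in $\hat A$ and $\hat A'$, so they are nonadjacent. This contradicts (Ch) and proves the claim.

Choose a side $A$ of minimum size among those that are not bad. If $A$ contains no double pair, it is balanced, and $N(X)$ is a clique for a lift $X$ of $A$. Lemma 4.3(b) then gives a simplicial vertex.

It remains to exclude a double pair $cd$ in $A$. Suppose $A\cup(S\setminus R)$ contains two disjoint paths from $\{c,d\}$ to $S\setminus R$. Since $A+t$ is connected, we can reroute one of them to end at $t$. The other ends at a vertex $s$ with $ts$ single. Joining the paths by the appropriate edge of $cd$ shows that $A$ is bad.

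By Menger's theorem, a single vertex $y$ therefore meets all paths from $\{c,d\}$ to $S\setminus R$ in $A\cup(S\setminus R)$. Since $A$ is connected and $|S\setminus R|\ge2$, we have $y\in A$. Say $c\ne y$. Let $B$ be the component of $c$ in $G-(R+y)$, and let $S'\subseteq R+y$ be its set of neighbours. Then $B\subseteq A-y$.

The separator $S'$ is not full. So $y\in S'$, and $ry$ is not double for some $r\in S'\cap R$. Let $B'$ be the component of $t$ in $G-S'$. A path from $y$ to $t$ in $A+t$ lies in $B'$ after its first vertex, and $t$ is adjacent to all of $R$. Thus $B,B'$ are opposite sides.

Extending that path by the appropriate edge of the double pair $tr$ shows that $B'$ is bad. By the claim, $B$ is not bad. This contradicts the minimality of $A$, and completes the proof of Theorem B. ∎

## 7. Proofs of Theorem A and Corollary C

**Proof of Theorem A.** We have (2)⇒(1)⇒(3) by (F1) and (F2). Theorem B gives (4)⇒(5) by induction on $|V|$. Section 3 gives (5)⇒(1).

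*(3)⇒(4).* We check that the characteristic polynomial of every obstruction has a non-integer root. For $O_7,O_9,O_{12}$ this is visible in the table. The whirl has characteristic polynomial $(t-2)^r-(-1)^r$, which has non-real roots for $r\ge3$.

Let $d_1,\dots,d_r$ be the roots for $T_{a,j}$, where $r=a+2j-1\ge3$. Truncation preserves the flats of rank at most $2$. So the $d_i$ have the same first two power sums as the $r+1$ roots of $(t-1)^{a+j}(t-2)^j$. Hence
$$\sum_{i=1}^r(d_i-1)(d_i-2)=-2,$$
which is impossible for integers.

*(1)⇒(2).* We show that every nonempty free $G$ has a hyperplane $H$ with $G\setminus H$ free. Since $G^H$ is again a signed graph, (F2) and induction on $|G|$ then finish the proof. We may assume that every vertex lies on a hyperplane.

If $G$ has no full separator, put $A=V$ and $Z=\emptyset$. Otherwise choose a full separator $Z$ and a component $A$ of $G-Z$ with $|A|$ minimum, and shrink $Z$ to the set of neighbours of $A$.

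The free signed graph $G_1=G[A\cup Z]$ has no full separator $Z'$. Indeed, since $Z$ is a clique, some component of $G_1-Z'$ would lie in $A$. By minimality it would equal $A$. But then $Z\subseteq Z'$, and $G_1-Z'$ would be connected.

Every vertex of $G_1$ lies on a hyperplane of $G_1\setminus G[Z]$. If $G_1$ has a simplicial vertex, let $H$ be such a hyperplane at that vertex. The vertex stays simplicial after deleting $H$, so $G_1\setminus H$ is free by (F1) and Lemma 3.1. Otherwise $G_1$ is a block by Theorem B, and Lemma 3.4 gives $H\notin G[Z]$ with $G_1\setminus H$ free. In both cases Lemma 3.2, applied to $G_1\setminus H$ and $G-A$, shows that $G\setminus H$ is free. ∎

**Proof of Corollary C.** (a) Conditions (2) and (3) depend only on the intersection lattice. The implications (2)⇒(1)⇒(3) hold for all arrangements over all fields.

(b) Repeatedly delete a simplicial vertex or split along a full separator. By (F1) and Lemmas 3.1 and 3.2, $G$ is free if and only if all resulting pieces are free.

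If a full separator exists, so does a full minimal separator, and the minimal separators that are cliques can be listed in polynomial time [L]. Each split separates a nonadjacent pair, and no nonadjacent pair lies in both pieces. So there are at most $\binom{|V|}2$ splits.

A nonempty terminal piece is free if and only if it is a block of the form found in Section 5. There $Z$ is the set of looped vertices, and $K$ is the set of ends of unlooped double pairs or a single vertex. The remaining vertices, if any, form a connected balanced set whose lift determines $\Gamma$. All of this can be tested in polynomial time.

(c) The statement for classical types follows from Theorem A, since the sporadic obstructions have rank at most $4$. In general, a minimal non-free localization is irreducible, so it spans an irreducible parabolic subsystem. If its rank is at least $9$, that subsystem is classical, and Theorem A applies. ∎
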